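\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{define}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\wb}{\bar w}

\begin{document}
\title{The Price of Anarchy of Quadratic Voting\\ with Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Quadratic Transfers Mechanism lets a group choose among $m$ public projects.
Voters buy votes at a quadratic price, and a project is drawn from the softmax of
the vote totals. The mechanism is known to be efficient in the limit of a large
electorate. For $m\ge3$, however, the best worst-case welfare guarantee has been
$1/m$, and Monroe and Waggoner left its price of anarchy as an open problem.

We solve this problem. Let $T$ be the optimal welfare in units of the largest
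individual value. For fixed $m\ge3$, the worst equilibrium loses a fraction of
welfare of order $T^{-1/(m-1)}(\ln T)^{-(m-2)/(m-1)}$, and we find the leading
constant. Our bounds are also uniform in $m$: the price of anarchy tends to one if
and only if $(\ln T)/m\to\infty$. We then replace softmax by an explicit rule under
which every equilibrium obtains a $1-7/T$ fraction of the optimum, for every $m$.
This loss is optimal up to a constant among rules that keep the voters' problems
concave. The guarantee extends to projects with an external impact that the
mechanism must learn from the voters.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Quadratic voting lets people say how much they care about a decision, by charging
them the square of the number of votes they cast~\cite{lw,gz}. The
\emph{Quadratic Transfers Mechanism} (QTM) of Eguia et al.~\cite{eguia19,eguia23}
extends it to any number of alternatives. Each voter buys positive or negative
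votes on each alternative, and an alternative with $A_k$ votes is selected with
probability proportional to $e^{A_k}$. The mechanism takes one round, needs no
prior, and returns all its revenue to the voters.

A third alternative brings a difficulty that is absent with two. The effect of a
vote is proportional to the probability of the alternative it is cast for. Voters
therefore spend little on a long shot, even one that they all like best, and it may
remain a long shot in equilibrium. The asymptotic results of~\cite{eguia19,eguia23}
say that this problem disappears as the electorate grows. A group that wants to use
the mechanism needs to know more: how much welfare can be lost at a given size?

Monroe and Waggoner~\cite{mw} posed this as a question about the \emph{price of
anarchy} (PoA), the worst ratio of equilibrium welfare to optimal welfare. They
measure size by the \emph{spread} $T$, the optimal welfare divided by the largest
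value of any one voter. They prove $\PoA\ge1-(2/T)^{2/5}$ for two alternatives and
$\PoA\ge1/m$ for $m$ alternatives, and leave the analysis for $m\ge3$ open.

We show that at their price of votes, for all $m\ge3$ and $T\ge2m$,
\[
\frac1{\PoA}-1=\Theta\!\left(T^{-\frac1{m-1}}
\Big(\frac{m-1}{\ln T}\Big)^{\frac{m-2}{m-1}}\right),
\]
with absolute constants. For fixed $m$ and large $T$, the constant is
$(m-1)/(em)$. For $m=2$ we give an exact formula, whose loss is asymptotic to
$(\ln T)/(2T)$. So the QTM guarantees high welfare only when the electorate is
exponentially large in the number of alternatives. With a hundred alternatives and
a spread of one million, it can have an equilibrium with about a third of the
optimal welfare.

We also show that this loss can be avoided by changing how vote totals are turned
into probabilities. With the same ballots and the same form of payments, every
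equilibrium of our rule loses less than seven times the largest individual value,
whatever the number of voters and alternatives. With the help of quadratic scoring
rules, the same bound holds when welfare includes an impact on non-voters. This
also removes a requirement of the mechanism of~\cite{mw} for external welfare,
namely that the designer know enough about the voters to compute an equilibrium.

Section~\ref{sec:model} sets up the model and reduces equilibria to one equation in
the vote totals. Section~\ref{sec:guarantee} proves the welfare guarantee for the
QTM. Section~\ref{sec:impossibility} constructs matching bad equilibria and gives a
limit that applies to all concave rules. Section~\ref{sec:general} presents the new
rule and its extension to external welfare.

\paragraph{Related work.}
Quadratic charges for public decisions go back to Groves and Ledyard~\cite{gl}. Our
model and solution concept are those of Monroe and Waggoner~\cite{mw}: the voters
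know each other's values and the designer does not. The analysis of the QTM through
concavity and summed first-order conditions comes
from~\cite{eguia19,eguia23,mw}. Under complete information, other mechanisms can
be exactly efficient, for example sequential first-price bidding~\cite{lsst}. Our
subject is what simultaneous quadratic voting achieves. Its bad equilibria resemble
the wasted-vote equilibria of plurality elections~\cite{myersonweber}.

Normalized squares have been proposed as a substitute for softmax in machine
learning~\cite{spherical,mei}, in~\cite{mei} because softmax gradients vanish on
unlikely choices. Squared positive parts appear in the entmax
transformation~\cite{entmax}. Our rule combines these ingredients with an offset and
a correction near the origin, which together make the guarantee independent of $m$.
For external welfare we use two known devices. One is to let other agents' messages
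set an agent's price, as Hurwicz~\cite{hurwicz} and Walker~\cite{walker} do. The other
is to score forecasters against each other so that their rewards
cancel~\cite{kg,lambert}. The role of full support in eliciting forecasts for a
decision was identified by Chen et al.~\cite{chen}.

\section{The Model}
\label{sec:model}

There are $n\ge2$ voters and $m\ge2$ alternatives. Voter $i$ has a vector of values
$v^i\in[0,1]^m$ and quasilinear utility. The welfare of alternative $k$ is
$V_k=\sum_iv^i_k$, and the optimum is $T=\max_kV_k$, which we assume is at least $1$.
When values are scaled so that the largest is $1$, this is the spread of~\cite{mw}.
Every $V\in[0,T]^m$ with largest entry $T$ arises from such a profile: give
$\lfloor T\rfloor$ voters the values $V/T$, and one more voter the remainder.

A \emph{quadratic mechanism} consists of a price $c>0$ and a continuously
differentiable \emph{choice rule} $p$, which maps $\R^m$ to distributions over
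alternatives. Each voter $i$ submits $a^i\in\R^m$ and pays $c\|a^i\|^2$, where the
norm is Euclidean. This payment is shared equally among the other voters. The
alternative is drawn from $p(A)$, where $A=\sum_ia^i$ is the vector of \emph{vote
totals}. For $v\in\R^m$ write
\[
\phi_v(A)=\sum_kp_k(A)\,v_k .
\]
Apart from a rebate that she cannot affect, voter $i$'s utility is
$\phi_{v^i}(A)-c\|a^i\|^2$. The price of anarchy $\PoA(m,T)$ is the infimum of
expected welfare divided by $T$, over all $n$, all profiles with optimum $T$, and all
Nash equilibria.\footnote{Mixed strategies are required to have finite second
moments, so that expected payments are defined.}

\begin{define}
A quadratic mechanism is \emph{concave} if $\phi_v(A)-c\|A\|^2$ is strictly concave
in $A$ for every $v\in[0,1]^m$. A vector $A$ is \emph{stationary} for $V\in\R^m$ if
$2cA=\nabla\phi_V(A)$.
\end{define}

\begin{lemma}
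\label{lem:eq}
In a concave mechanism, a Nash equilibrium exists and every Nash equilibrium is pure.
The equilibrium vote totals are exactly the stationary vectors for $V$.
\end{lemma}
\begin{proof}
Fix the other votes. Voter $i$'s utility differs from $\phi_{v^i}(A)-c\|A\|^2$ by an
affine function of $a^i$, so it is strictly concave in $a^i$. This remains true after
averaging over the other votes. Hence she has at most one best response, and all
equilibria are pure.

A pure profile is an equilibrium if and only if $2ca^i=\nabla\phi_{v^i}(A)$ for all
$i$. Since $\phi_v$ is linear in $v$, summing shows that $A$ is stationary.
Conversely, if $A$ is stationary, then the votes $a^i=\nabla\phi_{v^i}(A)/(2c)$ sum to
$A$ and form an equilibrium. Finally, $\phi_V$ is bounded, so $\phi_V(A)-c\|A\|^2$
has a maximizer, and any maximizer is stationary.
\end{proof}

The QTM is the quadratic mechanism with the softmax rule
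\[
p_k(A)=e^{A_k}/Z,\qquad Z=\sum_le^{A_l}.
\]
It is concave whenever $c>1/4$. Indeed, let $d$ be a unit vector and let bars denote
means under $p(A)$. The second derivative of $\phi_v$ in direction $d$ is
\[
\sum_kp_k(v_k-\bar v)(d_k-\bar d)^2\le\sum_kp_k(d_k-\bar d)^2
\le\tfrac14\big(\max_kd_k-\min_kd_k\big)^2\le\tfrac12 .
\]
All our statements about the QTM assume $c>1/4$, which includes the range $c\ge1/2$
studied in~\cite{mw}. They depend on $T$ and $c$ only through
\[
\tau=T/(2c),
\]
so that $\tau=T$ at the price $c=1/2$.

\section{A Welfare Guarantee via Vote Totals}
\label{sec:guarantee}

Let $s=m-1$, and let $\beta>0$ be the solution of $\beta e^{s\beta}=\tau$. The
quantity that governs the loss is
\begin{equation}
\label{eq:G}
G=\frac1{\beta e^\beta}=\frac{e^{(s-1)\beta}}{\tau}=\tau^{-1/s}\beta^{-(s-1)/s}.
\end{equation}
Suppose $\tau\ge m\ge3$. Then $x=s\beta$ satisfies $xe^x=s\tau>e$, so $x>1$ and
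$e^x\le s\tau\le e^{2x}$. Therefore
\begin{equation}
\label{eq:beta}
\beta\ge\frac1s\qquad\text{and}\qquad\frac{\ln\tau}{2s}\le\beta\le\frac{2\ln\tau}{s}.
\end{equation}
In particular, $G$ is within a factor of two of $\tau^{-1/s}(s/\ln\tau)^{(s-1)/s}$.
For fixed $m$ and $\tau\to\infty$ we have $\beta\sim(\ln\tau)/s$, and the two
expressions are asymptotically equal.

\begin{theorem}
\label{thm:upper}
For $m\ge3$ and $\tau\ge m$, the QTM satisfies $1/\PoA-1\le6G$. For fixed $m\ge3$ and
$\tau\to\infty$,
\[
\frac1{\PoA}-1\le\Big(\frac{m-1}{em}+o(1)\Big)G .
\]
\end{theorem}

Put $w=V/(2c)$, and number the alternatives so that $w_1=\tau$. At an equilibrium,
let $\wb=\sum_kp_kw_k$ be the scaled welfare, let $L=\tau-\wb$ be the loss, and let
$r=L/\wb$. Then $1/\PoA-1$ is the supremum of $r$. Stationarity reads
$A_k=p_k(w_k-\wb)$, which gives
\begin{equation}
\label{eq:foc}
\sum_kA_k=0\qquad\text{and}\qquad w_k-\wb=Z\,A_ke^{-A_k}\quad\text{for all }k.
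\end{equation}

The proof turns on the most negative vote total. If it is far below zero, then some
alternative is much worse than the equilibrium lottery, so the lottery has high
welfare. If it is close to zero, then no total can be large, because the totals sum
to zero. In that case the best alternative keeps enough probability to be worth
voting for. The next lemma states these two bounds.

\begin{lemma}
\label{lem:two}
Consider an equilibrium with $L>0$, and let $a=A_1$ and $b=-\min_kA_k$. Then $a,b>0$,
and
\begin{align}
r&\le\frac{ae^{-a}}{be^b}\le\frac1{e\,be^b},\label{eq:I}\\
L&\le sb+ae^{-2a}\,e^{(s-1)b}+\frac{s-1}e.\label{eq:II}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:foc}, $L=Zae^{-a}$. Thus $a>0$, and then $b>0$ because the totals sum to
zero. For an alternative $k$ with $A_k=-b$ we get $\wb\ge\wb-w_k=Zbe^b$. Together
with $ae^{-a}\le1/e$, this proves~\eqref{eq:I}.

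The $s$ numbers $x_k=A_k+b$, for $k\ne1$, are nonnegative and sum to $sb-a$. In
particular $a\le sb$. By convexity, $\sum_{k\ne1}e^{x_k}$ is largest when one of them
carries the whole sum. Hence
\[
Z\le e^a+e^{-b}\big(e^{sb-a}+s-1\big).
\]
Multiply by $ae^{-a}$, and use $a\le sb$ and $ae^{-a-b}\le1/e$, to
obtain~\eqref{eq:II}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an equilibrium with $L>0$. We use $ae^{-2a}\le1/(2e)$ throughout. We first show
the rough bound
\begin{equation}
\label{eq:rough}
r\le\max\{2,\,2/\beta\}.
\end{equation}
If $b\ge\beta/4$, then~\eqref{eq:I} gives $r\le4/(e\beta)\le2/\beta$. If $b<\beta/4$,
then $sb\le\frac12\ln\tau$ by~\eqref{eq:beta}. Since $\tau\ge m\ge3$ and
$\ln\tau\le\tau/e$, inequality~\eqref{eq:II} gives
\[
L\le\frac{\ln\tau}2+\frac{\sqrt\tau}{2e}+\frac\tau e
\le\Big(\frac12+\frac1{2\sqrt3}+1\Big)\frac\tau e<\frac{2\tau}3 .
\]
So $r\le2$ in this case, and~\eqref{eq:rough} holds.

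If $\beta\le1$, then $r\le2/\beta\le2eG\le6G$, as required. Suppose $\beta>1$. Then
$r\le2$, so $\wb\ge\tau/3$. If $b\ge\beta$, then $r\le G/e$ by~\eqref{eq:I}. If
$b<\beta$, let $E=e^{(s-1)\beta}=\tau G$. We have $s-1\le(s-1)\beta\le E/e$ and
$s\le2(s-1)$, so~\eqref{eq:II} gives
\[
L\le\Big(\frac2e+\frac1{2e}+\frac1{e^2}\Big)E\le2\tau G .
\]
Thus $r\le3L/\tau\le6G$. This proves the first claim.

Now fix $m$ and let $\tau\to\infty$, so that $\beta\to\infty$ and $G\to0$. By the
first claim, $\wb\sim\tau$. Since $s/(em)>1/10$, it is enough to consider equilibria
with $r\ge G/10$. For these, \eqref{eq:I} implies $b\le\beta+O(1)$, and
\[
L=r\wb\ge(1-o(1))\,e^{(s-1)\beta}/10 .
\]
The first and last terms of~\eqref{eq:II} are therefore $o(L)$, and
\begin{equation}
\label{eq:III}
r\le(1+o(1))\,ae^{-2a}e^{(s-1)b}/\tau .
\end{equation}
Comparing this with $r\ge G/10$ gives $b\ge\beta-O(1)$, so $b\sim\beta$. Raise the
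first inequality of~\eqref{eq:I} to the power $s-1$ and multiply
by~\eqref{eq:III}. The exponentials in $b$ cancel, leaving
\[
r^s\le(1+o(1))\,\frac{a^se^{-ma}}{b^{s-1}\tau}=(1+o(1))\,a^se^{-ma}\,G^s .
\]
The function $a^se^{-ma}$ is maximized at $a=s/m$, where it equals $(s/(em))^s$.
\end{proof}

With two alternatives, equation~\eqref{eq:foc} can be solved completely.

\begin{theorem}
\label{thm:two}
For $m=2$, the QTM has $\PoA=1/(1+e^{-2b})$, where $b>0$ solves $4b\cosh^2b=\tau$.
In particular, $1-\PoA\sim(\ln\tau)/(2\tau)$ as $\tau\to\infty$.
\end{theorem}
\begin{proof}
The stationary vector is $A=(b,-b)$, where $b\ge0$ is determined by
$w_1-w_2=4b\cosh^2b$. The loss is $L=b(1+e^{-2b})$, which increases with $b$. So the
worst profile has $w_2=0$, and its welfare ratio is $p_1=1/(1+e^{-2b})$. As
$\tau\to\infty$ we have $L\sim b\sim\frac12\ln\tau$.
\end{proof}

\section{Impossibility Results}
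\label{sec:impossibility}

We now build equilibria that match Theorem~\ref{thm:upper}. They have one best
alternative, one mediocre alternative, and $m-2$ worthless ones. The voters guard
against the worthless alternatives by voting for the mediocre one, which is the
front-runner. Each worthless alternative adds to its lead, and this leaves the best
alternative too unlikely to attract many votes. By the remark in
Section~\ref{sec:model}, this can happen even when all voters' values are
proportional to each other.

\begin{theorem}
\label{thm:lower}
Let $m\ge3$. The QTM satisfies the following.
\begin{enumerate}
\item If $\tau\ge2m$, then $1/\PoA-1\ge G/9$.
\item For fixed $m$ and $\tau\to\infty$, we have
$1/\PoA-1\ge\big(\frac{m-1}{em}-o(1)\big)G$.
\item If $\tau<2m$, then $\PoA=O((\ln m)/m)$, and $\PoA$ is at most an absolute
constant less than $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
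We choose the vote totals first and then the values. For $0<a\le sb$, let
\[
A=\big(a,\ (s-1)b-a,\ -b,\ \dots,\ -b\big),\qquad
w_k=Z\big(A_ke^{-A_k}+be^b\big).
\]
Every $A_k$ is at least $-b$, so every $w_k$ is nonnegative. The totals sum to zero,
so $\wb=Zbe^b$ and $p_k(w_k-\wb)=A_k$. By Lemma~\ref{lem:eq}, $A$ is an equilibrium
total for any profile with $V=2cw$.

First take $a=1$ and $b\ge1/s$. Since $te^{-t}$ is maximized at $t=1$, alternative
$1$ is best, and
\[
w_1=Z\big(1/e+be^b\big),\qquad r=\frac1{e\,be^b}.
\]
The value $w_1$ is continuous and unbounded in $b$. At $b=1/s$ it equals
\[
\tau_0=2+\frac{e^{1+1/s}}s+se^{-1-1/s}\le\frac{17}4+\frac se\le2m .
\]
So for every $\tau\ge\tau_0$ there is a $b\ge1/s$ with $w_1=\tau$. Because
$Z\ge e^{(s-1)b-1}$, this $b$ satisfies
\begin{equation}
\label{eq:bsmall}
be^{sb}\le e\tau .
\end{equation}
If $\tau\ge2m$, then~\eqref{eq:bsmall} and~\eqref{eq:beta} give
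$b\le\beta+1/s\le2\beta$. Hence $be^b\le2\sqrt e\,\beta e^\beta$, and
$r\ge G/(2e^{3/2})\ge G/9$. This proves part 1.

For part 2, take $a=s/m$ and let $b\to\infty$. Then $A_2e^{-A_2}\to0$, so alternative
$1$ is eventually best, and $w_1\sim be^{sb-a}$. By continuity, every large $\tau$
equals $w_1$ for some such $b$, and then $b\sim\beta$. Therefore
\[
r^s=\Big(\frac{ae^{-a}}{be^b}\Big)^s\sim\frac{a^se^{-ma}}{b^{s-1}\tau}
\sim\Big(\frac s{em}\,G\Big)^s .
\]

For part 3, suppose first that $\tau_0\le\tau<2m$, and use the equilibrium with
$a=1$. From~\eqref{eq:bsmall} and $sb\ge1$ we get $b\le\ln(2em^2)/s\le2$. The welfare
ratio is $ebe^b/(1+ebe^b)$, which obeys both bounds. If $\tau<\tau_0$, take $a=sb$
with $0<b\le1/s$. Then $w_k=0$ for all $k\ne1$, and $w_1$ takes every value in
$(0,\tau_0]$. The welfare ratio is $p_1=e^a/Z\le e/m\le e/3$, because $Z\ge m$ by the
AM--GM inequality.
\end{proof}

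\begin{corollary}
\label{cor:threshold}
Along any sequence of pairs $(m,\tau)$ with $m\ge3$, the price of anarchy of the QTM
tends to $1$ if and only if $(\ln\tau)/m\to\infty$.
\end{corollary}
\begin{proof}
Either condition forces $\tau\ge2m$ eventually; for the first, this is part 3 of
Theorem~\ref{thm:lower}. In that range, $G/9\le1/\PoA-1\le6G$. Now $G\to0$ if and only
if $\beta\to\infty$, and by~\eqref{eq:beta} this is equivalent to
$(\ln\tau)/m\to\infty$.
\end{proof}

How much could be gained from a different choice rule? A constant additive loss is
unavoidable as long as the mechanism is concave.

\begin{theorem}
\label{thm:any}
For $m\ge2$ and $T\ge2$, every concave quadratic mechanism has
$\PoA(m,T)\le1-1/(32T)$.
\end{theorem}
\begin{proof}
Choose $k$ with $p_k(0)\le1/2$. Concavity for the $k$th unit vector gives
\[
0\le p_k(A+d)\le p_k(A)+\langle\nabla p_k(A),d\rangle+c\|d\|^2
\]
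for all $A$ and $d$. Taking $d=-\nabla p_k(A)/(2c)$ shows that
$\|\nabla p_k\|\le2\sqrt c$ everywhere. Let $V_k=T$, and let $V_l=T-1/8$ for $l\ne k$.
At an equilibrium, $2cA=\nabla p_k(A)/8$, so $\|A\|\le1/(8\sqrt c)$. Hence
$p_k(A)\le1/2+1/4$, and the welfare is at most $T-1/32$.
\end{proof}

\section{A Mechanism for Any Number of Alternatives}
\label{sec:general}

In this section we match Theorem~\ref{thm:any} up to the constant. We define the
choice rule in Section~\ref{sub:rule}, analyze it in Section~\ref{sub:analysis}, and
add external welfare in Section~\ref{sub:external}.

\subsection{The Choice Rule}
\label{sub:rule}

Under softmax, the effect of a vote on a long shot is proportional to its
probability. We will make the effect proportional to the square root of that
probability.

\begin{define}
Given vote totals $A$, let $u_k=\max\{0,\,A_k+1/\sqrt m\}$ and $S=\sum_ku_k^2$. The
\emph{square rule} is
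\[
p_k(A)=\begin{cases}
u_k^2/S&\text{if }S\ge1,\\[2pt]
(2-S)\,u_k^2+(1-S)^2/m&\text{if }S\le1 .
\end{cases}
\]
\end{define}

These numbers are nonnegative and sum to one. The offset $1/\sqrt m$ keeps an
alternative with no votes in contention. The second case keeps the rule from being
too sensitive when $S$ is small.

Let $h(S)=1/S$ for $S\ge1$ and $h(S)=2-S$ for $S\le1$. Both $h$ and the functions
$u_k^2$ are continuously differentiable. For $v\in\R^m$, let $\mu=\frac1m\sum_kv_k$,
let $\tilde v_k=v_k-\mu$, and let $Q=\sum_k\tilde v_ku_k^2$. Then
\begin{equation}
\label{eq:square}
\phi_v(A)=\mu+h(S)\,Q,\qquad
\frac{\partial\phi_v}{\partial A_k}=2u_k\big(h(S)\,\tilde v_k+h'(S)\,Q\big).
\end{equation}

\subsection{Welfare in Equilibrium}
\label{sub:analysis}

\begin{theorem}
\label{thm:square}
The quadratic mechanism with the square rule and $c=7$ is concave. For all $n$, $m$
and all value profiles, it has a Nash equilibrium, and every Nash equilibrium has
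welfare greater than $T-7$. In particular, $\PoA(m,T)\ge1-7/T$.
\end{theorem}

We need two lemmas. The first bounds the curvature of the rule, and the second
describes its stationary vectors. Neither bound depends on $m$.

\begin{lemma}
\label{lem:curv}
With the square rule, the mechanism is concave for every $c>6$.
\end{lemma}
\begin{proof}
Fix $v\in[0,1]^m$, and restrict $\phi_v$ to a line traversed at unit speed. Dots
denote derivatives along this line. The line splits into finitely many intervals, on
each of which $u$ is affine with $\|\dot u\|\le1$, and either $S\le1$ throughout or
$S\ge1$ throughout. Since $\phi_v$ is continuously differentiable, it suffices to show
that $\ddot\phi_v\le12$ inside each interval.

For any $y\in[-1,1]^m$, the function $N=\sum_ky_ku_k^2$ satisfies
\[
|N|\le S,\qquad|\dot N|\le2\sqrt S,\qquad|\ddot N|\le2 .
\]
In particular these bounds hold for $Q$ and for $S$. Where $S\le1$,
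\[
\ddot\phi_v=(2-S)\ddot Q-2\dot S\dot Q-\ddot SQ\le2(2-S)+8S+2S\le12 .
\]
Where $S\ge1$, fix a point, and let $\lambda\in[0,1]$ be the value of $\phi_v$ there.
With $y_k=v_k-\lambda$, we have $\phi_v=\lambda+N/S$ on the interval, and $N=0$ at the
chosen point. So at that point
\[
\ddot\phi_v=\frac{\ddot N}S-\frac{2\dot N\dot S}{S^2}\le\frac{10}S\le10 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:stat}
Let $W\in\R^m$ be arbitrary, and let $A$ be stationary for $W$ under the square rule
with price $c$. Then $p_k(A)>0$ for all $k$, and $\phi_W(A)>\max_kW_k-c$.
\end{lemma}
\begin{proof}
Define $\mu$, $\tilde W$ and $Q$ from $W$ as above, and abbreviate $h=h(S)$ and
$h'=h'(S)$. By~\eqref{eq:square}, stationarity says that
\begin{equation}
\label{eq:stat}
cA_k=u_k\big(h\tilde W_k+h'Q\big)\qquad\text{for all }k.
\end{equation}
If $u_k=0$, then~\eqref{eq:stat} gives $A_k=0$, and so $u_k=1/\sqrt m$, a
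contradiction. Thus $u_k>0$ for every $k$. It follows that $p_k(A)>0$ and
$A_k=u_k-1/\sqrt m$.

Next we show that $S\le1$. Multiplying~\eqref{eq:stat} by $u_k$ and summing gives
\[
c\Big(S-\frac1{\sqrt m}\sum_ku_k\Big)=(h+Sh')\,Q .
\]
If $S>1$, the right side is zero. The Cauchy--Schwarz inequality then gives
$S\le\sqrt S$, which is impossible. Hence $S\le1$, so $h\ge1$ and $h'=-1$.

Dividing~\eqref{eq:stat} by $u_k$ now yields
\begin{equation}
\label{eq:divided}
h\tilde W_k-Q=c\Big(1-\frac1{u_k\sqrt m}\Big)<c .
\end{equation}
The equality shows that the $u_k$ are ordered in the same way as the $\tilde W_k$.
Since $\sum_k\tilde W_k=0$, this implies
\[
Q=\frac1{2m}\sum_{k,l}(\tilde W_k-\tilde W_l)(u_k^2-u_l^2)\ge0 .
\]
Using~\eqref{eq:divided}, $h\ge1$ and $Q\ge0$, we conclude that for every $k$,
\[
W_k-\phi_W(A)=\tilde W_k-hQ<\frac{c+Q}h-hQ\le c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
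The mechanism is concave by Lemma~\ref{lem:curv}. By Lemma~\ref{lem:eq}, equilibria
exist, are pure, and have vote totals that are stationary for $V$. Apply
Lemma~\ref{lem:stat} with $W=V$.
\end{proof}

\subsection{Application to External Welfare}
\label{sub:external}

Following~\cite{mw}, suppose that alternative $k$ also has a random impact $Y_k$ on
people who do not vote. Its mean $B_k$ may be arbitrarily large, and $Y_k$ is observed
only if $k$ is selected. The welfare of $k$ is now $W_k=V_k+B_k$. Monroe and Waggoner
account for $B$ by adding synthetic voters, whose equilibrium votes the designer must
compute. We let the real voters supply the information needed for this. We assume
that $n\ge3$ and that the voters all know $B$ and the value profile. The designer knows
neither.

The mechanism uses the square rule with $c=7$. Voters are indexed modulo $n$. Voter
$i$ submits her votes $a^i$, a forecast $z^i\in\R^m$ of the others' total
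$A^{-i}=\sum_{j\ne i}a^j$, and a forecast $f^i\in\R^m$ of $B$. An alternative $k$ is
drawn from $p(A)$, and then three transfers are made.
\begin{enumerate}
\item Voter $i$ pays voter $i+2$ the amount
\[
t^i=c\|a^i\|^2-\frac1n\big\langle a^i,\ \nabla\phi_{f^{i+1}}(z^{i+1}+a^{i+1})\big\rangle .
\]
\item Voter $i$ pays the designer $\|z^i-A^{-i}\|^2$.
\item Voter $i$ receives $(f^{i+1}_k-Y_k)^2-(f^i_k-Y_k)^2$.
\end{enumerate}
The second term of $t^i$ subsidizes each vote by a $1/n$ share of its marginal
external effect, as forecast by the next voter. This subsidy is linear in $a^i$, so it
preserves concavity however large $B$ is.

\begin{theorem}
\label{thm:external}
This mechanism never runs a deficit and has a pure Nash equilibrium. In every pure
Nash equilibrium, all voters report $f^i=B$, the budget is exactly balanced, and the
expected welfare is greater than $\max_kW_k-7$.
\end{theorem}
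\begin{proof}
The first and third transfers each sum to zero over the voters, and the second is a
nonnegative payment to the designer. So there is no deficit.

Let $g^i_k=(f^i_k-B_k)^2$. The third transfer is affine in $Y_k$, so its expectation
given $k$ is $g^{i+1}_k-g^i_k$. The payment $t^{i-2}$ that voter $i$ receives depends
only on the messages of voters $i-2$ and $i-1$. Apart from this term, her expected
utility is
\begin{equation}
\label{eq:util}
\phi_{v^i+g^{i+1}-g^i}(A)-t^i-\|z^i-A^{-i}\|^2 .
\end{equation}

Consider a pure equilibrium. Optimality of $z^i$ gives $z^i=A^{-i}$, so the budget is
balanced and $z^{i+1}+a^{i+1}=A$. Optimality of $a^i$ then gives
\[
2ca^i=\nabla\phi_{v^i+g^{i+1}-g^i}(A)+\tfrac1n\nabla\phi_{f^{i+1}}(A).
\]
Summing over $i$ shows that $A$ is stationary for $V+\frac1n\sum_if^i$. By
Lemma~\ref{lem:stat}, every alternative has positive probability. Optimality of $f^i$
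in~\eqref{eq:util} therefore forces $g^i=0$, that is, $f^i=B$. So $A$ is stationary for
$W$, and Lemma~\ref{lem:stat} gives the welfare bound.

For existence, let $A$ maximize $\phi_W(A)-c\|A\|^2$. Set
$a^i=\nabla\phi_{v^i+B/n}(A)/(2c)$; these votes sum to $A$. Set also $z^i=A^{-i}$ and
$f^i=B$. Whatever votes she casts, voter $i$ maximizes~\eqref{eq:util} by keeping these
two forecasts. With them, her utility is concave in $a^i$ by Lemma~\ref{lem:curv}, and
its gradient vanishes at the proposed vote. So no deviation is profitable.
\end{proof}

The designer may instead have an estimate $\hat B$, for example from an earlier
prediction market as in~\cite{mw}. She can then fix every $f^i$ to be $\hat B$. The
equilibrium totals are stationary for $V+\hat B$, so Lemma~\ref{lem:stat} bounds the
loss by $7+2\max_k|\hat B_k-B_k|$.

\section{Conclusion}

We determined the price of anarchy of the Quadratic Transfers Mechanism: exactly for
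two alternatives, with the sharp leading constant for each fixed $m\ge3$, and up to
absolute constants in $1/\PoA-1$ whenever $\tau\ge2m$. Convergence to efficiency slows
with every added alternative, and a good guarantee requires an electorate that is
exponential in $m$.

The square rule removes this dependence. Its equilibria lose only a constant multiple
of one voter's largest value, which is the best possible order for a concave quadratic
mechanism. With scored forecasts, it also accounts for external welfare that the
designer does not know in advance.

Our results assume complete information among the voters. They do not cover privately
known values, the aggregation of differing private signals about the external impact,
or the QTM at prices $c\le1/4$. Tight bounds in those settings are natural next
questions.

\end{document}
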